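\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Mod}{\mathrm{Mod}_{g,n}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\T}{\mathcal{T}_{g,n}}
\newcommand{\ML}{\mathcal{ML}_{g,n}}
\newcommand{\PML}{P\mathcal{ML}_{g,n}}
\newcommand{\Thu}{\mathrm{Thu}}
\newcommand{\WP}{\mathrm{wp}}
\newcommand{\heading}[1]{\medskip\textit{#1}}

\begin{document}

\title[Counting multi-geodesics: from simplices to boxes]{Counting hyperbolic multi-geodesics:\\ from simplices to boxes}
\author{Claude}
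\date{Autonomous unpublished manuscript}


\begin{abstract}
Mirzakhani found the asymptotic number of weighted multi-geodesics of a given type and total length $\leq L$ on a hyperbolic surface. Wolpert conjectured, and Arana-Herrera proved, that asymptotics of the same order hold when each component is subject to its own length bound. We show that the second statement follows from the first by a one-page argument. As the weights vary, Mirzakhani's asymptotics compute the Laplace transform of the distribution of the length vectors, and the Weierstrass approximation theorem recovers the distribution itself. The proof treats simple, filling, and all other multi-curves at once. It also yields the known formulas for the leading terms and, in the simple case, the joint distribution of lengths and projective classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complete, finite area hyperbolic structure on a connected, oriented surface of genus $g$ with $n$ punctures, and set
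\[
d := 6g-6+2n.
\]
By work of Mirzakhani \cite{Mir08,Mir16}, the number of multi-geodesics on $X$ of a given topological type and total length $\leq L$ is asymptotic to a constant times $L^d$. This paper concerns the finer count in which each component has its own length bound. Given an ordered closed multi-curve $\gamma := (\gamma_1,\dots,\gamma_k)$ and $\bb \in (\R_{>0})^k$, let
\[
c(X,\gamma,\bb,L) := \#\{\alpha \in \Mod \cdot \gamma \ | \ \ell_{\alpha_i}(X) \leq b_i L \text{ for } i = 1,\dots,k\},
\]
where $\Mod$ is the mapping class group and $\ell_{\alpha_i}(X)$ is the length of the geodesic homotopic to $\alpha_i$. We give a short proof of the following theorem.

\begin{theorem}
\label{theo:main}
For every ordered closed multi-curve $\gamma$, in particular for every simple or filling one, and every $\bb \in (\R_{>0})^k$, the limit
\[
c(X,\gamma,\bb) := \lim_{L \to \infty} \frac{c(X,\gamma,\bb,L)}{L^{d}}
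\]
exists and is a positive real number.
\end{theorem}

For simple and for filling multi-curves this is the main theorem of Arana-Herrera's paper \cite[Theorem 1.1]{Ara20}; the simple case had been conjectured by Wolpert. Liu \cite{Liu22} independently proved a closely related result for simple multi-curves on closed surfaces. Earlier, Mirzakhani had treated pants decompositions \cite[Theorem 1.2]{Mir16} and had pointed out that her methods apply to the maximum of the lengths of the components. The case of arbitrary multi-curves is due to Erlandsson and Souto \cite{ES24}.

All of these proofs go back to the dynamics behind Mirzakhani's count. In the simple case, Arana-Herrera and Liu combine Margulis's averaging method with equidistribution theorems for expanding horoballs in moduli space, which rest on the ergodicity of the earthquake flow. In the filling case, Arana-Herrera adapts the proof in \cite{Mir16} to a wider class of functions on Teichm\"uller space. Erlandsson and Souto start from the version of Mirzakhani's count for measures on geodesic currents \cite[Theorem 8.1]{ES22}. They extract limits of rescaled orbits in the $k$-th power of the space of currents, show that these limits are product measures, and identify the unknown factor using fundamental domains for $\Stab(\gamma)$.

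Our proof of Theorem \ref{theo:main} uses none of these tools. Its only geometric input is the \emph{statement} that the count by total length has a positive limit, Theorem \ref{theo:mir} below. The passage from total length to individual lengths, which is the problem solved in the papers above, is carried out in full in \S\ref{sec:main} by elementary analysis.

\heading{Setting.} We fix a connected, oriented surface $S_{g,n}$ of genus $g$ with $n$ punctures and negative Euler characteristic. We assume $d > 0$. On the thrice punctured sphere all orbits are finite and Theorem \ref{theo:main} is trivial.

\heading{Notation.} We write $\T$ for Teichm\"uller space, $\ML$ for the space of measured geodesic laminations, including $0$, and $\overline{\lambda} \in \PML$ for the projective class of $\lambda \neq 0$. Closed curves are unoriented, are taken up to free homotopy, and are not homotopic to a point or into a puncture. An \emph{ordered closed multi-curve} is a tuple $\alpha = (\alpha_1,\dots,\alpha_k)$ of closed curves with $k \geq 1$. It is \emph{simple} if its components are simple, disjoint, and distinct. It is \emph{filling} if they cut $S_{g,n}$ into discs with at most one puncture. For $\ba \in (\R_{>0})^k$ we put
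\[
\vec{\ell}_\alpha(X) := (\ell_{\alpha_1}(X),\dots,\ell_{\alpha_k}(X)), \qquad \ba \cdot \alpha := a_1\alpha_1 + \dots + a_k\alpha_k,
\]
so that the weighted multi-curve $\ba \cdot \alpha$ has total length $\ba \cdot \vec{\ell}_\alpha(X)$. Weak-$\star$ convergence of measures is tested against continuous, compactly supported functions.

\heading{Mirzakhani's counting theorem.} The count by total length is
\[
t(X,\gamma,\ba,L) := \#\{\alpha \in \Mod \cdot \gamma \ | \ \ba \cdot \vec{\ell}_\alpha(X) \leq L\}.
\]

\begin{theorem}[Mirzakhani]
\label{theo:mir}
For every $X \in \T$, every ordered closed multi-curve $\gamma$, and every $\ba \in (\Z_{>0})^k$, the following limit exists and is a positive real number:
\[
\tau(X,\gamma,\ba) := \lim_{L \to \infty} \frac{t(X,\gamma,\ba,L)}{L^{d}}.
\]
\end{theorem}

The simple case is \cite[Theorem 6.1]{Mir08} and the filling case is \cite[Theorem 1.1]{Mir16}. A complete proof for all multi-curves is published in \cite[Theorem 8.1]{ES22}; see \cite[Theorem 1.2]{ES19} for the formulation in terms of hyperbolic length. The proofs in \cite{Mir08} and \cite{ES22} do not use Theorem \ref{theo:main}.

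\heading{Asymptotics of length spectra.} Following \cite{Ara20}, the \emph{length spectrum} of $\gamma$ on $X$ is the measure on $(\R_{\geq 0})^k$ given by
\[
\mu_{\gamma,X} := \sum_{\alpha \in \Mod \cdot \gamma} \delta_{\vec{\ell}_\alpha(X)}.
\]
For any Borel measure $\mu$ on $(\R_{\geq 0})^k$ and any $L > 0$, define the normalized rescaling
\[
\mu^L(A) := L^{-d} \cdot \mu(L \cdot A).
\]
We call $\mu$ \emph{homogeneous} if it is locally finite and $\mu^L = \mu$ for every $L>0$. Consider the simplices and boxes
\[
\Delta_\ba := \{\bx \in (\R_{\geq 0})^k \ | \ \ba \cdot \bx \leq 1\}, \qquad R_\bb := [0,b_1] \times \dots \times [0,b_k].
\]
By definition,
\begin{equation}
\label{eq:dictionary}
\mu_{\gamma,X}^L(\Delta_\ba) = \frac{t(X,\gamma,\ba,L)}{L^d}, \qquad \mu_{\gamma,X}^L(R_\bb) = \frac{c(X,\gamma,\bb,L)}{L^d}.
\end{equation}
We prove Theorem \ref{theo:main} together with the following statement.

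\begin{theorem}
\label{theo:spec}
As $L \to \infty$, the measures $\mu_{\gamma,X}^L$ converge in the weak-$\star$ topology to a measure $\mu_{\gamma,X}^\infty$, and $c(X,\gamma,\bb) = \mu_{\gamma,X}^\infty(R_\bb)$. The limit is the only homogeneous measure that gives $\Delta_\ba$ mass $\tau(X,\gamma,\ba)$ for every $\ba \in (\Z_{>0})^k$.
\end{theorem}

\heading{Main ideas of the proof.} By \eqref{eq:dictionary}, we must pass from simplices to boxes. In \cite[Remark 1.10]{Ara20} this route is set aside on the grounds that the simplices form too small a family of sets. It becomes available once one takes linear combinations of functions in place of unions and intersections of sets. The exponential $e^{-\ba \cdot \bx}$ is an average of indicator functions of dilates of $\Delta_\ba$, so Theorem \ref{theo:mir} controls its integral. Unlike the simplices, the exponentials are closed under multiplication. They are the monomials in $e^{-x_1},\dots,e^{-x_k}$, and so the Weierstrass approximation theorem applies.

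The analysis involved is classical, and we claim no novelty for it. Approximation by polynomials in $e^{-x}$ is Karamata's method \cite{Kar30}; see \cite{ST81} for Tauberian theorems in several variables. Recovering a measure from its values on half-spaces goes back to Cram\'er and Wold \cite{CW36}. What appears to be new is the observation that the weights in Mirzakhani's theorem supply exactly the data these methods need.

\heading{Simple multi-curves.} The uniqueness in Theorem \ref{theo:spec} turns each known formula for $\tau(X,\gamma,\ba)$ into a formula for $\mu_{\gamma,X}^\infty$. Let $B(X)$, $b_{g,n}$, and $W_{g,n}(\gamma,\bx)$ be Mirzakhani's function, its integral over moduli space, and the top degree part of the volume polynomial of $\gamma$. Let $\mu_\Thu^X$ be the Thurston measure on $\PML$ induced by $X$. These objects are defined in \S\ref{sec:background}. We recover \cite[Theorems 1.7, 1.8, 1.14, and 1.16]{Ara20}.

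\begin{theorem}
\label{theo:simple}
Let $\gamma$ be simple and $X \in \T$. Then
\begin{equation}
\label{eq:simple}
\mu_{\gamma,X}^\infty = \frac{B(X)}{b_{g,n}} \cdot W_{g,n}(\gamma,\bx) \, d\bx.
\end{equation}
Moreover, for every $\bu \in (\R_{>0})^k$, in the weak-$\star$ topology on $(\R_{\geq 0})^k \times \PML$,
\begin{equation}
\label{eq:proj}
\lim_{L \to \infty} \frac{1}{L^d} \sum_{\alpha \in \Mod \cdot \gamma} \delta_{\frac{1}{L} \vec{\ell}_\alpha(X)} \otimes \delta_{\overline{\bu \cdot \alpha}} = \frac{1}{b_{g,n}} \cdot W_{g,n}(\gamma,\bx) \, d\bx \otimes \mu_\Thu^X.
\end{equation}
The masses of $R_\bb \times V$ also converge, for every Borel set $V$ with $\mu_\Thu^X(\partial V) = 0$.
\end{theorem}

\heading{Topological factor.} Let $\rho_\gamma$ be the distribution of the vector of intersection numbers $(i(\gamma_1,\lambda),\dots,i(\gamma_k,\lambda))$ with respect to the Thurston measure modulo $\Stab(\gamma)$; see \S\ref{sec:background}. We also recover \cite[Theorems 1.18, 1.19, and 1.20]{Ara20} and the description of the limit in \cite{ES24}.

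\begin{theorem}
\label{theo:top}
For every ordered closed multi-curve $\gamma$ and every $X \in \T$,
\[
\mu_{\gamma,X}^\infty = \frac{B(X)}{b_{g,n}} \cdot \rho_\gamma.
\]
In particular, if $\gamma$ is simple then $\rho_\gamma = W_{g,n}(\gamma,\bx) \, d\bx$, and if $\gamma$ is filling then
\[
c(X,\gamma,\bb) = \frac{B(X)}{b_{g,n}} \cdot \frac{\mu_\Thu(\{\lambda \in \ML \ | \ i(\gamma_i,\lambda) \leq b_i \text{ for } i=1,\dots,k\})}{|\Stab(\gamma)|}.
\]
\end{theorem}

\heading{Organization of the paper.} In \S\ref{sec:background} we fix conventions and state the results we quote. Theorems \ref{theo:main} and \ref{theo:spec} are proved in \S\ref{sec:main}, which relies only on Theorem \ref{theo:mir} and can be read now. Theorem \ref{theo:simple} is proved in \S\ref{sec:simple} and Theorem \ref{theo:top} in \S\ref{sec:top}.

\section{Background material}
\label{sec:background}

\heading{Quotient measures.} If a countable group $G$ acts properly discontinuously on a space $\Omega$ and preserves a Radon measure $m$, we give $\Omega/G$ the measure $\widetilde{m}$ such that
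\[
\int_{\Omega/G} \sum_{\phi \in G} f(\phi \cdot \omega) \, d\widetilde{m}(\omega) = \int_\Omega f \, dm
\]
for all Borel functions $f \geq 0$. Replacing $G$ by a subgroup of index $N < \infty$ multiplies the measure of the quotient of each $G$-invariant set by $N$. When $G$ acts freely almost everywhere, $\widetilde{m}$ is the usual local pushforward of $m$. On the few surfaces where $\Mod$ acts on $\T$ and $\ML$ with a non-trivial kernel, the local pushforward is divided by the order of the part of that kernel lying in $G$. This leaves the ratio $W_{g,n}/b_{g,n}$ defined below unchanged.

\heading{Ordered and weighted multi-curves.} The results we quote are usually stated for the orbit of the weighted multi-curve $\ba \cdot \gamma$. The group $\Stab(\ba \cdot \gamma)$ permutes the finitely many primitive curves underlying $\gamma$, so it contains $\Stab(\gamma) := \bigcap_i \Stab(\gamma_i)$ with some finite index $N$. The map $\alpha \mapsto \ba \cdot \alpha$ from $\Mod \cdot \gamma$ onto $\Mod \cdot (\ba \cdot \gamma)$ is then exactly $N$-to-one. Thus counts and quotient volumes for $\gamma$ are $N$ times those for $\ba \cdot \gamma$. We state all results, including Theorem \ref{theo:mir}, in the ordered form.

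\heading{The Weil-Petersson and Thurston measures.} Fix a pants decomposition $\mathcal{P}$; it has $d/2$ components. In Fenchel-Nielsen coordinates $(\ell_i,\theta_i)$ adapted to $\mathcal{P}$, the Weil-Petersson measure is $\mu_\WP = \prod_i d\ell_i \, d\theta_i$, by Wolpert's formula \cite{Wol85}. In Dehn-Thurston coordinates $(m_i,s_i)$ adapted to $\mathcal{P}$, see \cite{PH92}, the Thurston measure is a multiple of Lebesgue measure. As in \cite{Ara20}, we normalize it so that $\mu_\Thu = \prod_i dm_i \, ds_i$. It is $\Mod$-invariant and satisfies $\mu_\Thu(L \cdot A) = L^d \mu_\Thu(A)$. For $X \in \T$ and Borel $V \subseteq \PML$ set
\[
\mu_\Thu^X(V) := \mu_\Thu(\{\lambda \ | \ 0 < \ell_\lambda(X) \leq 1, \ \overline{\lambda} \in V\}), \qquad B(X) := \mu_\Thu^X(\PML).
\]
The Weil-Petersson integral $b_{g,n}$ of $B$ over $\T/\Mod$ is finite \cite[Theorem 3.3]{Mir08}.

By theorems of Masur \cite{Mas82} and Veech \cite{Vee82}, almost every measured lamination is filling and uniquely ergodic. We use this in the following form.

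\begin{theorem}[Masur, Veech]
\label{theo:ue}
For $\mu_\Thu$-almost every $\lambda \in \ML$, every $\eta \in \ML$ with $i(\lambda,\eta) = 0$ is a multiple of $\lambda$.
\end{theorem}

\heading{Mirzakhani's constants for simple multi-curves.} Let $\gamma$ be simple. By Mirzakhani's integration formula \cite{Mir07}, the map $\vec{\ell}_\gamma$ pushes the Weil-Petersson measure of $\T/\Stab(\gamma)$ forward to $V_{g,n}(\gamma,\bx) \, d\bx$, where $V_{g,n}(\gamma,\bx)$ is a polynomial of degree $d-k$ with non-negative coefficients. Let $W_{g,n}(\gamma,\bx)$ be its homogeneous part of degree $d-k$. The following is \cite[Proposition 5.1, Theorems 6.1 and 6.4]{Mir08}.

\begin{theorem}[Mirzakhani]
\label{theo:mir_simple}
Let $\gamma$ be simple, let $\ba \in (\Z_{>0})^k$, and put
\[
r(\gamma,\ba) := \int_{\Delta_\ba} W_{g,n}(\gamma,\bx) \, d\bx.
\]
Then $\tau(X,\gamma,\ba) = B(X) \cdot r(\gamma,\ba)/b_{g,n}$ and, in the weak-$\star$ topology on $\ML$,
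\[
\lim_{L \to \infty} \frac{1}{L^d} \sum_{\alpha \in \Mod \cdot \gamma} \delta_{\frac{1}{L} \ba \cdot \alpha} = \frac{r(\gamma,\ba)}{b_{g,n}} \cdot \mu_\Thu.
\]
\end{theorem}

\heading{The constants for general multi-curves.} For any ordered closed multi-curve $\gamma$, let $\ML(\gamma) \subseteq \ML$ be the open set of laminations that fill $S_{g,n}$ together with $\gamma$. The group $\Stab(\gamma)$ acts properly discontinuously on it \cite{EM18}. Define $\rho_\gamma$ to be the pushforward of the quotient of $\mu_\Thu$ under the map
\[
\ML(\gamma)/\Stab(\gamma) \to (\R_{\geq 0})^k, \qquad \lambda \mapsto (i(\gamma_1,\lambda),\dots,i(\gamma_k,\lambda)).
\]
Then $\rho_\gamma(\Delta_\ba)$ is the Thurston volume of $\{i(\ba \cdot \gamma,\cdot) \leq 1\}$ modulo $\Stab(\gamma)$. The next statement is the value of the limit in Theorem \ref{theo:mir} given by \cite[Theorem 8.1]{ES22}; see also \cite[\S 2.2]{ES24}. The filling case is due to Rafi and Souto \cite{RS19}.

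\begin{theorem}[Rafi--Souto, Erlandsson--Souto]
\label{theo:es}
There is a constant $\kappa > 0$, depending only on $g$ and $n$, such that for all $X$, $\gamma$, and $\ba \in (\Z_{>0})^k$,
\[
\tau(X,\gamma,\ba) = \kappa \cdot B(X) \cdot \rho_\gamma(\Delta_\ba).
\]
\end{theorem}

\section{Counting closed hyperbolic multi-geodesics}
\label{sec:main}

\heading{From simplices to boxes.} The following proposition involves no geometry.

\begin{proposition}
\label{prop:tauber}
Let $\mu$ be a Borel measure on $(\R_{\geq 0})^k$. Suppose that for every $\ba \in (\Z_{>0})^k$ the limit $\tau(\ba) := \lim_{L \to \infty} \mu^L(\Delta_\ba)$ exists and is finite. Then $\mu^L$ converges in the weak-$\star$ topology to a measure $\mu^\infty$, and $\mu^L(R_\bb) \to \mu^\infty(R_\bb)$ for every $\bb \in (\R_{>0})^k$. Moreover, $\mu^\infty$ is the only homogeneous measure with $\mu^\infty(\Delta_\ba) = \tau(\ba)$ for every $\ba \in (\Z_{>0})^k$.
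\end{proposition}

\begin{proof}
\emph{Exponentials.} Fix $\ba \in (\Z_{>0})^k$. The function $s \mapsto \mu(s\Delta_\ba)$ is non-decreasing and is $O(s^d)$ at infinity, so it is bounded by $C(1+s)^d$ for some $C$. Hence, for every $s > 0$, the quantity $\mu^L(s\Delta_\ba) = s^d \mu^{sL}(\Delta_\ba)$ is at most $C(1+s)^d$ when $L \geq 1$, and it tends to $s^d \tau(\ba)$. Since $e^{-\ba \cdot \bx} = \int_{\ba \cdot \bx}^\infty e^{-s} \, ds$, Tonelli's theorem and dominated convergence give
\begin{equation}
\label{eq:laplace}
\int e^{-\ba \cdot \bx} \, d\mu^L(\bx) = \int_0^\infty e^{-s} \, \mu^L(s\Delta_\ba) \, ds \ \longrightarrow \ d! \cdot \tau(\ba).
\end{equation}

\emph{Continuous functions.} Let $f$ be continuous and compactly supported on $(\R_{\geq 0})^k$, and let $\epsilon > 0$. Put $y_i := e^{-x_i}$ and $E := y_1 \cdots y_k$. As a function of $\by \in (0,1]^k$, the quotient $f/E$ has compact support, so it extends by zero to a continuous function on $[0,1]^k$. By the Weierstrass approximation theorem there is a polynomial $p(\by)$ with
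\[
|f - E p| \leq \epsilon E.
\]
Both $E$ and $Ep$ are linear combinations of exponentials $e^{-\ba \cdot \bx}$ with $\ba \in (\Z_{>0})^k$. By \eqref{eq:laplace}, the integral $\int Ep \, d\mu^L$ converges to a linear combination of values of $\tau$, and every accumulation point of $\int f \, d\mu^L$ lies within $\epsilon \cdot d! \cdot \tau(1,\dots,1)$ of that number. As $\epsilon$ is arbitrary, $\int f \, d\mu^L$ converges, and its limit depends only on $f$ and $\tau$. By the Riesz representation theorem, $\mu^L$ converges to a locally finite measure $\mu^\infty$ that depends only on $\tau$.

\emph{Boxes and simplices.} Letting $L \to \infty$ in the identity $(\mu^L)^s = \mu^{sL}$ shows that $\mu^\infty$ is homogeneous. Let $F(\bx)$ be either $\max_i x_i/b_i$ or $\ba \cdot \bx$. The level sets $\{F = s\}$ with $1 \leq s \leq 2$ are disjoint, lie in a compact set, and have measure $s^d \mu^\infty(\{F = 1\})$. There are infinitely many of them, so $\mu^\infty(\{F = 1\}) = 0$. As $\{F = 1\}$ is the boundary in $(\R_{\geq 0})^k$ of the compact set $\{F \leq 1\}$, the portmanteau theorem gives $\mu^L(\{F \leq 1\}) \to \mu^\infty(\{F \leq 1\})$. That is, $\mu^L(R_\bb) \to \mu^\infty(R_\bb)$ and $\mu^\infty(\Delta_\ba) = \tau(\ba)$.

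\emph{Uniqueness.} A homogeneous measure $\rho$ with $\rho(\Delta_\ba) = \tau(\ba)$ for every $\ba$ satisfies the hypothesis of the proposition with the same $\tau$. Therefore $\rho = \lim_{L\to\infty} \rho^L = \mu^\infty$.
\end{proof}

\heading{Application to length spectra.}

\begin{proof}[Proof of Theorems \ref{theo:main} and \ref{theo:spec}]
By \eqref{eq:dictionary} and Theorem \ref{theo:mir}, Proposition \ref{prop:tauber} applies to $\mu_{\gamma,X}$ with $\tau(\ba) = \tau(X,\gamma,\ba)$. This proves Theorem \ref{theo:spec} and shows that $c(X,\gamma,\bb,L)/L^d$ converges to the finite number $\mu_{\gamma,X}^\infty(R_\bb)$. Choose integers $a_i \geq 1/b_i$. Then $\Delta_\ba \subseteq R_\bb$, so $c(X,\gamma,\bb) \geq \tau(X,\gamma,\ba) > 0$.
\end{proof}

\begin{remark}
The proof applies unchanged to any notion of length for which the analogue of Theorem \ref{theo:mir} holds. It gives no rate of convergence.
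\end{remark}

\section{Counting simple closed hyperbolic multi-geodesics}
\label{sec:simple}

\heading{Setting.} In this section $\gamma$ is simple, $X \in \T$ and $\bu \in (\R_{>0})^k$ are fixed, and $\alpha$ ranges over $\Mod \cdot \gamma$. To prove \eqref{eq:proj} we apply Proposition \ref{prop:tauber} to a weighted length spectrum. The only new point is that, for most $\alpha$, the class $\overline{\ba \cdot \alpha}$ hardly depends on $\ba$. Erlandsson and Souto use unique ergodicity for the same purpose in \cite{ES24}.

\begin{proof}[Proof of Theorem \ref{theo:simple}]
The measure on the right of \eqref{eq:simple} is homogeneous because $W_{g,n}(\gamma,\bx)$ is homogeneous of degree $d-k$. By Theorem \ref{theo:mir_simple} it gives $\Delta_\ba$ mass $\tau(X,\gamma,\ba)$. So \eqref{eq:simple} follows from the uniqueness in Theorem \ref{theo:spec}.

Now let $h \colon \PML \to \R_{\geq 0}$ be continuous and consider the measure
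\[
\mu_h := \sum_\alpha h(\overline{\bu \cdot \alpha}) \cdot \delta_{\vec{\ell}_\alpha(X)}.
\]
We claim that, for every $\ba \in (\Z_{>0})^k$,
\begin{equation}
\label{eq:claim}
\lim_{L \to \infty} \mu_h^L(\Delta_\ba) = \frac{r(\gamma,\ba)}{b_{g,n}} \int h \, d\mu_\Thu^X.
\end{equation}
The set $\{\lambda \in \ML \ | \ \ell_\lambda(X) \leq 1\}$ is compact, and by scaling both its boundary and $\{0\}$ are $\mu_\Thu$-null. Theorem \ref{theo:mir_simple} therefore gives the following convergence of finite measures on the compact space $\PML$:
\begin{equation}
\label{eq:sigma}
\sigma_L := \frac{1}{L^d} \sum_{\ba \cdot \vec{\ell}_\alpha(X) \leq L} \delta_{\overline{\ba \cdot \alpha}} \ \longrightarrow \ \frac{r(\gamma,\ba)}{b_{g,n}} \cdot \mu_\Thu^X.
\end{equation}
It remains to compare $\mu_h^L(\Delta_\ba)$ with $\int h \, d\sigma_L$. Given $\epsilon > 0$, let $Z \subseteq \PML$ be the closure of the set of classes $\overline{\ba \cdot \alpha}$ for which
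\[
|h(\overline{\ba \cdot \alpha}) - h(\overline{\bu \cdot \alpha})| \geq \epsilon.
\]
Let $\overline{\lambda} \in Z$. By compactness there is a sequence of such $\alpha$ along which $\overline{\ba \cdot \alpha} \to \overline{\lambda}$ and $\overline{\bu \cdot \alpha}$ converges to some $\overline{\eta}$. Then $|h(\overline{\lambda}) - h(\overline{\eta})| \geq \epsilon$, so $\overline{\eta} \neq \overline{\lambda}$. On the other hand $i(\ba \cdot \alpha, \bu \cdot \alpha) = 0$ because $\alpha$ is simple, so $i(\lambda,\eta) = 0$ by continuity. Theorem \ref{theo:ue} now shows that $\mu_\Thu^X(Z) = 0$. As $Z$ is closed, \eqref{eq:sigma} implies $\sigma_L(Z) \to 0$. Since
\[
\left| \mu_h^L(\Delta_\ba) - \int h \, d\sigma_L \right| \leq \epsilon \cdot \sigma_L(\PML) + \|h\|_\infty \cdot \sigma_L(Z)
\]
and $\epsilon$ is arbitrary, \eqref{eq:claim} follows from \eqref{eq:sigma}.

By \eqref{eq:claim} and Proposition \ref{prop:tauber},
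\[
\lim_{L \to \infty} \mu_h^L = \left( \frac{1}{b_{g,n}} \int h \, d\mu_\Thu^X \right) \cdot W_{g,n}(\gamma,\bx) \, d\bx.
\]
This is \eqref{eq:proj} for test functions of the form $f(\bx) \cdot h(\overline{\lambda})$. Every continuous, compactly supported function is a uniform limit of linear combinations of such products, all supported in one set $R_\bb \times \PML$. The mass of that set stays bounded as $L \to \infty$ by Theorem \ref{theo:main}, so \eqref{eq:proj} holds. The last assertion follows from the portmanteau theorem, because the boundary of $R_\bb \times V$ is null for the limit measure.
\end{proof}

\section{Topological factor of the asymptotic length spectrum}
\label{sec:top}

We apply uniqueness once more, and then evaluate the constant $\kappa$ of Theorem \ref{theo:es} on a single example; compare \cite[Proposition 8.8]{ES22}.

\begin{proof}[Proof of Theorem \ref{theo:top}]
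Scaling preserves $\ML(\gamma)$ and commutes with the action of $\Stab(\gamma)$, so $\rho_\gamma(L \cdot A) = L^d \rho_\gamma(A)$. By Theorem \ref{theo:es}, $\rho_\gamma$ is finite on the simplices $\Delta_\ba$. Hence it is locally finite, and so homogeneous. Theorems \ref{theo:es} and \ref{theo:spec} then give
\begin{equation}
\label{eq:kappa}
\mu_{\gamma,X}^\infty = \kappa \cdot B(X) \cdot \rho_\gamma.
\end{equation}

To compute $\kappa$, take $\gamma$ to be the pants decomposition $\mathcal{P}$ of \S\ref{sec:background}. The Dehn twists about its components generate a subgroup of finite index $N$ in $\Stab(\mathcal{P})$. On $\T = \{\ell_i > 0\}$ they act by $\theta_i \mapsto \theta_i + \ell_i$, and on $\ML(\mathcal{P}) = \{m_i > 0\}$ they act by $s_i \mapsto s_i + m_i$, where $m_i$ is the intersection number with the $i$-th curve. Integrating over the fundamental domains $\{0 \leq \theta_i < \ell_i\}$ and $\{0 \leq s_i < m_i\}$ gives
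\[
V_{g,n}(\mathcal{P},\bx) \, d\bx = \frac{x_1 \cdots x_{d/2}}{N} \, d\bx = \rho_{\mathcal{P}}.
\]
In particular $W_{g,n}(\mathcal{P},\bx) \, d\bx = \rho_{\mathcal{P}}$. Comparing \eqref{eq:simple} with \eqref{eq:kappa} yields $\kappa = 1/b_{g,n}$, which proves the first assertion.

For simple $\gamma$, the same comparison now gives $\rho_\gamma = W_{g,n}(\gamma,\bx) \, d\bx$. For filling $\gamma$, we have $\ML(\gamma) = \ML$ and $\Stab(\gamma)$ is finite, so the stated formula is the identity $c(X,\gamma,\bb) = \mu_{\gamma,X}^\infty(R_\bb)$.
\end{proof}

\end{document}
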